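\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Cat}{\mathbf{Cat}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\colim}{colim}

\title{Hurewicz model structures for topological algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that topological monoids, topological groups, and algebras over any topological operad form model categories whose weak equivalences and fibrations are the underlying homotopy equivalences and Hurewicz fibrations. This holds for arbitrary spaces as well as for compactly generated ones. It follows from a criterion for right- and left-induced model structures which requires neither cofibrant generation nor local presentability. We also obtain projective and injective Hurewicz model structures on diagrams, and a Hurewicz analogue of the Bergner model structure.
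\end{abstract}

\maketitle

\section{Introduction}

Let $\N$ be a category of topological algebras of some kind, for instance topological monoids. Classical work on such objects, notably that of Boardman and Vogt~\cite{BV}, regards a homomorphism as an equivalence when its underlying map is a homotopy equivalence. For spaces themselves, Str\o m~\cite{Strom} showed that homotopy equivalences and Hurewicz fibrations belong to a model structure. It is natural to ask whether this model structure lifts to $\N$. To our knowledge, this has remained open in the usual categories of spaces even for monoids, where Vogt~\cite{Vogt} develops the homotopy theory without a model structure. We prove that the lift exists for every equational theory of topological algebras (Corollary~\ref{cor:theories}). No separation or well-pointedness assumptions are needed, and the operations may be infinitary.

The difficulty lies in constructing factorizations. Str\o m's structure is not cofibrantly generated~\cite{Raptis}, so the classical transfer theorem is unavailable. The theorems of Hess--K\k{e}dziorek--Riehl--Shipley~\cite{HKRS} and Garner--K\k{e}dziorek--Riehl~\cite{GKR} dispense with cofibrant generation but assume local presentability. They apply to $\Delta$-generated spaces, as in Gaucher's work on flows~\cite{Gaucher}, but not to topological spaces or to compactly generated spaces. Passing to $\Delta$-generated spaces changes the homotopy theory; for example, it makes every profinite group discrete. Cole~\cite{Cole} and Barthel and Riehl~\cite{BR} construct Hurewicz model structures on many topologically enriched categories. Their weak equivalences are the homotopy equivalences \emph{through homomorphisms}, which form a smaller class (Remark~\ref{rem:internal}).

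We replace accessibility by a condition on points alone. A functor $F$ is \emph{bounded} if each point of $FX$ comes from a subspace of $X$ of bounded cardinality. Nothing is assumed about the topology of colimits. For bounded monads and comonads, we show that the usual acyclicity condition is the only obstruction to an induced model structure (Theorem~\ref{thm:criterion}). For Str\o m's structure, acyclicity holds whenever algebras have path objects or coalgebras have cylinders (Theorem~\ref{thm:hurewicz}). We make no claim about unbounded monads.

Several ingredients are borrowed. Treating fibrations as algebras for a pointed endofunctor is as in~\cite{BR}, and deriving lifting properties from the existence of free fibrations follows Bourke and Garner~\cite{BG}. Our size estimate for coalgebras adapts the familiar construction of final coalgebras for bounded functors on sets~\cite{KM}.

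Among the applications, we show that the model structure on compactly generated monoids is proper (Proposition~\ref{prop:proper}). Diagram categories carry both projective and injective structures (Corollary~\ref{cor:diagrams}). For any topological group $G$, the cofibrant $G$-spaces are exactly the numerable principal bundles (Proposition~\ref{prop:bundles}). Finally, we let the set of objects vary and obtain a model structure on topological categories (Theorem~\ref{thm:categories}).

\section{Bounded functors and induced model structures}

Model categories are assumed to have all small limits and colimits. Let $U:\N\to\M$ be a functor to a model category. A model structure on $\N$ is \emph{right-induced} if its weak equivalences and fibrations are the preimages under $U$ of those of $\M$. It is \emph{left-induced} if the same holds for weak equivalences and cofibrations.

\begin{definition}\label{def:structured}
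A \emph{category of structured sets} is a bicomplete category $\M$ with a faithful functor $X\mapsto |X|$ to sets, satisfying the following conditions. Elements of $|X|$ are called \emph{points} of $X$.
\begin{enumerate}
\item For each cardinal $\kappa$, there is only a set of isomorphism classes of objects with at most $\kappa$ points.
\item For each subset $B\subseteq |X|$ there is a morphism $X|_B\to X$, injective on points with image $B$, through which every morphism to $X$ with image in $B$ factors.
\item Coequalizer maps are surjective on points.
\end{enumerate}
\end{definition}

By faithfulness, $\M$ is locally small and $X|_B\to X$ is a monomorphism.

We write a functorial factorization of $f:X\to Y$ as
\[
X\xrightarrow{\ \ell_f\ }E(f)\xrightarrow{\ r_f\ }Y,
\]
and write $E(u,v)$ for the map induced by a commutative square $(u,v):f\to f'$.

\begin{definition}
Let $\M$ be a category of structured sets. A functor $F:\M\to\M$ is \emph{bounded} if there is a cardinal $\lambda$ such that, for all $X$, every point of $FX$ comes from $F(X|_B)$ for some $B$ of cardinality at most $\lambda$.

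A functorial factorization is \emph{bounded} if both of the following hold.
\begin{enumerate}
\item For each $Y$ there is a $\lambda$ such that, for all $f:X\to Y$, every point of $E(f)$ comes from $E(X|_B\to Y)$ for some $B$ of cardinality at most $\lambda$.
\item For each $X$ there is a $\lambda$ such that, for all $f:X\to Y$, every point of $E(f)$ comes from $E(X\to Y|_B)$ for some $B\supseteq f(|X|)$ of cardinality at most $\lambda$.
\end{enumerate}
A model structure is \emph{bounded} if each of its two weak factorization systems has a bounded functorial factorization.
\end{definition}

Fix a weak factorization system $(\mathcal L,\mathcal R)$ on $\M$ with a bounded functorial factorization. A \emph{right structure} on $f:X\to Y$ is a map $s:E(f)\to X$ with $s\ell_f=\id$ and $fs=r_f$. A \emph{left structure} is a map $s:Y\to E(f)$ with $sf=\ell_f$ and $r_fs=\id$. By the retract argument, $f$ lies in $\mathcal R$ (resp.\ $\mathcal L$) if and only if it admits a right (resp.\ left) structure.

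Below, $U$ denotes the forgetful functor from algebras or coalgebras. Boundedness enters only through the next lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:size}
Let $A$ and $Y$ be objects of $\M$ and let $\mu$ be a cardinal.
\begin{enumerate}
\item For each bounded monad there is a cardinal $\kappa$ with the following property. Let $Z$ be an algebra and let $s$ be a right structure on a map $p:UZ\to Y$. Then any set of at most $\mu$ points of $UZ$ lies in a set $C$ of at most $\kappa$ points such that the algebra structure and $s$ both restrict to $UZ|_C$.
\item For each bounded comonad there is a cardinal $\kappa$ with the following property. Let $Z$ be a coalgebra, let $s$ be a left structure on a map $i:A\to UZ$, and let $g:UZ\to Y$ be any map. Then there is a coalgebra map $q:Z\to Z'$ such that $Uq$ is an epimorphism, $UZ'$ has at most $\kappa$ points, $g$ factors through $Uq$, and $s$ descends to a left structure on $Uq\circ i$.
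\end{enumerate}
The statements remain true when $p$, $i$ and $s$ are omitted.
\end{lemma}

\begin{lemma}\label{lem:lift}
If $\N$ is the category of algebras for a bounded monad on $\M$, then $\N$ is bicomplete and $U^{-1}\mathcal R$ is the right class of a weak factorization system on $\N$. If $\N$ is the category of coalgebras for a bounded comonad, then $\N$ is bicomplete and $U^{-1}\mathcal L$ is the left class of a weak factorization system on $\N$.
\end{lemma}

\begin{proof}
Consider algebras first. The functor $U$ creates limits. By Lemma~\ref{lem:size}(1), every cocone on a given small diagram factors through a subalgebra whose cardinality is bounded in terms of the diagram. This is the solution set condition, so colimits exist by Freyd's adjoint functor theorem~\cite[V.6]{MacLane}.

Fix an algebra $Y$. Let $\mathcal A_Y$ be the category whose objects are algebra maps $p:Z\to Y$ together with a right structure $s$ on $Up$. Its morphisms are the maps $g$ over $Y$ satisfying $Ug\circ s=s'\circ E(Ug,\id)$. The forgetful functor $\mathcal A_Y\to\N/Y$ creates limits. Indeed, if $\pi_j:Z\to Z_j$ is a limit cone in $\N/Y$, then the maps $s_j\circ E(U\pi_j,\id)$ determine a unique compatible right structure on $UZ\to UY$. Lemma~\ref{lem:size}(1) and Definition~\ref{def:structured}(1) again give the solution set condition. Hence this forgetful functor has a left adjoint.

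Given $f:X\to Y$, let $(p:Z\to Y,s)$ be the free object of $\mathcal A_Y$ on $f$, with unit $i:X\to Z$. Then $f=pi$ and $Up\in\mathcal R$. We claim that $i$ has the left lifting property with respect to $U^{-1}\mathcal R$. This class is stable under pullback. It therefore suffices, given $q:W\to Z$ in the class and $j:X\to W$ with $qj=i$, to find a section $\sigma$ of $q$ with $\sigma i=j$.

Suppressing $U$, choose a diagonal $t$ in the following square in $\M$.
\[
\begin{tikzcd}[column sep=huge]
W\ar[r,equal]\ar[d,"\ell_{pq}"'] & W\ar[d,"q"]\\
E(pq)\ar[r,"{s\circ E(q,\id)}"']\ar[ur,dashed,"t"] & Z
\end{tikzcd}
\]
We have $pqt=r_pE(q,\id)=r_{pq}$. Thus $t$ is a right structure on $pq$, and $q:(pq,t)\to(p,s)$ is a morphism of $\mathcal A_Y$. By freeness, $j$ extends to a morphism $\sigma:(p,s)\to(pq,t)$. Since $q\sigma$ is an endomorphism of the free object with $q\sigma i=i$, it is the identity. This proves the claim. As $U^{-1}\mathcal R$ is closed under retracts, it is the right class of a weak factorization system.

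The proof for coalgebras is dual, using the category of coalgebra maps out of a fixed $A$ equipped with a left structure. The dual solution set condition is Lemma~\ref{lem:size}(2). Note that if $g$ there underlies a coalgebra map, then so does its factorization through $Uq$, because $Uq$ is an epimorphism. To obtain the limit of a diagram $(Y_j)$, apply that lemma with $Y=\prod_j UY_j$ and with $i$ and $s$ omitted.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\M$ be a category of structured sets with a bounded model structure.
\begin{enumerate}
\item The algebras for a bounded monad have a right-induced model structure if and only if $U$ sends every map with the left lifting property against $U^{-1}(\text{fibrations})$ to a weak equivalence.
\item The coalgebras for a bounded comonad have a left-induced model structure if and only if $U$ sends every map with the right lifting property against $U^{-1}(\text{cofibrations})$ to a weak equivalence.
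\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1); the proof of (2) is dual. Necessity is clear. Let $\mathcal W$ and $\mathcal F$ be the preimages of the weak equivalences and the fibrations. The class $\mathcal W$ is closed under retracts and has the two-out-of-three property. Lemma~\ref{lem:lift} provides weak factorization systems $(\mathcal C,\mathcal F\cap\mathcal W)$ and $(\mathcal J,\mathcal F)$, and by hypothesis $\mathcal J\subseteq\mathcal C\cap\mathcal W$.

Conversely, factor $f\in\mathcal C\cap\mathcal W$ as $pj$ with $j\in\mathcal J$ and $p\in\mathcal F$. Then $p\in\mathcal W$, so $f$ lifts against $p$ and is a retract of $j$. Hence $\mathcal J=\mathcal C\cap\mathcal W$.
\end{proof}

\section{Topological algebras and coalgebras}

From now on, $\T$ is one of three categories: the category $\Top$ of all spaces, the category of $k$-spaces, or the category of weak Hausdorff $k$-spaces. Products, subspaces and path spaces are formed in $\T$, and $I=[0,1]$.

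In each case, the homotopy equivalences, Hurewicz fibrations and closed Hurewicz cofibrations form a model structure; see~\cite{Strom}, \cite[\S4.4]{MS} and~\cite[\S17.1]{MP}. Every object is both fibrant and cofibrant, so this structure is proper. For a set $S$, we give $\T^S$ the product model structure. It is a category of structured sets, with $|X|$ the disjoint union of the underlying sets of the spaces $X_s$.

\begin{lemma}\label{lem:strom}
The model structure on $\T^S$ is bounded.
\end{lemma}

\begin{proof}
We use the standard factorizations (see~\cite[\S3]{BR}) in each coordinate. For $f:X\to Y$, let $\Gamma(f)$ be the space of pairs $(x,\omega)$, where $\omega$ is a Moore path in $Y$ starting at $f(x)$. The endpoint map $\Gamma(f)\to Y$ is a Hurewicz fibration, since homotopies can be lifted by concatenation. The paths of length zero exhibit $X$ as a strong deformation retract of $\Gamma(f)$ and as the zero set of a continuous function. Hence $X\to\Gamma(f)$ is an acyclic cofibration. If $M(f)$ denotes the mapping cylinder, then
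\[
X\longrightarrow\Gamma\bigl(M(f)\to Y\bigr)\longrightarrow Y
\]
is a cofibration followed by an acyclic fibration.

A point of either middle space is specified by at most one point of $X$, at most one point of $I$, and one Moore path in $Y$. So the first boundedness condition holds with $\lambda=1$. For the second, take $B$ to be the union of $f(|X|)$ and the image of the path; this adds at most $2^{\aleph_0}$ points.
\end{proof}

\begin{theorem}\label{thm:hurewicz}
Let $S$ be a set.
\begin{enumerate}
\item Let $T$ be a bounded monad on $\T^S$. Suppose that for each algebra $Z$, the path object $Z^I$ has an algebra structure for which the constant-path map and both evaluations are homomorphisms. Then the $T$-algebras have a right-induced model structure.
\item Let $K$ be a bounded comonad on $\T^S$. Suppose that for each coalgebra $Z$, the cylinder $Z\times I$ has a coalgebra structure for which the projection and both end inclusions are homomorphisms. Then the $K$-coalgebras have a left-induced model structure.
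\end{enumerate}
In particular, when $\T$ is one of the two cartesian closed categories, these conclusions hold for every bounded $\T$-enriched monad or comonad.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:strom}, it suffices to check the conditions of Theorem~\ref{thm:criterion}. We use Quillen's path object argument~\cite{Quillen} and its dual.

Let $i:X\to Z$ have the left lifting property against all homomorphisms whose underlying maps are fibrations. Lifting against $X\to *$ gives $r:Z\to X$ with $ri=\id$. Next lift $(ir,\id):Z\to Z\times Z$ through $Z^I\to Z\times Z$, using constant paths on $X$. This gives a homotopy $ir\simeq\id$, so $Ui$ is a homotopy equivalence.

Dually, let $p:Z\to Y$ have the right lifting property against all coalgebra maps whose underlying maps are cofibrations. Lifting against $\varnothing\to Y$ gives a section $\sigma$. Lifting against $Z\amalg Z\to Z\times I$ then gives a homotopy $\sigma p\simeq\id$.

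For an enriched monad or comonad, the required structures are
\[
T(Z^I)\to(TZ)^I\to Z^I
\qquad\text{and}\qquad
Z\times I\to KZ\times I\to K(Z\times I).\qedhere
\]
\end{proof}

\begin{example}
Boundedness alone is not enough. Spaces equipped with a possibly discontinuous self-map are the algebras for the bounded monad $TX=X\amalg\coprod_{k\geq1}X^\delta$, where $X^\delta$ is $X$ with the discrete topology. The map of free algebras induced by $\{0\}\to I$ lifts against all underlying fibrations, but it is not surjective on path components. So there is no right-induced model structure.
\end{example}

\subsection{Equational theories}
A \emph{topological theory} consists of a set $S$ of sorts, a set of operation symbols, and a set of equations. Each symbol has a parameter space $O\in\T$, a set-indexed family $(s_j)_{j\in J}$ of input sorts, and an output sort $s$. The equations are between terms built from variables and from operation symbols with specified parameter values. An \emph{algebra} is an object $X\in\T^S$ with continuous maps
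\[
O\times\prod_{j\in J}X_{s_j}\longrightarrow X_s
\]
satisfying the equations.

Examples include monoids, groups, commutative rings, topological vector spaces, and spaces with an action of a given topological monoid. They also include algebras over any colored topological operad, operads with a fixed set of colors, and categories with a fixed set of objects.

\begin{corollary}\label{cor:theories}
The algebras for any topological theory form a right proper model category. A homomorphism is a weak equivalence (resp.\ fibration) if and only if it is a homotopy equivalence (resp.\ Hurewicz fibration) in each sort.
\end{corollary}

\begin{proof}
The forgetful functor $U$ creates limits. A subset closed under the operations is an algebra with the subspace topology, and the terms in a given set of variables form a set. Thus $U$ has a left adjoint $L$ by the adjoint functor theorem. Split coequalizers are preserved by each functor $X\mapsto O\times\prod_jX_{s_j}$, and equations pass to surjective images. So $U$ is monadic by Beck's theorem~\cite[VI.7]{MacLane}.

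The subalgebra of $LX$ generated by the image of $X$ is all of $LX$, because the universal property gives its inclusion a section. If $\lambda$ is an infinite cardinal bounding all arities, then each term involves at most $\lambda$ variables. Hence $UL$ is bounded.

For an algebra $Z$, the pointwise operations on $Z^I$ are continuous because $I$ is exponentiable, and they satisfy the equations. Theorem~\ref{thm:hurewicz}(1) now applies. All algebras are fibrant, which gives right properness.
\end{proof}

\begin{remark}\label{rem:internal}
These weak equivalences need not have homotopy inverses through homomorphisms. Let $G$ be the universal cover of $SL_2(\mathbb R)$, and let $z$ generate its center. Since $G$ is contractible, $G\to1$ is a weak equivalence. Every continuous endomorphism of $G$ is trivial or an automorphism, so it sends $z$ into the discrete set $\{1,z,z^{-1}\}$. Therefore the identity is not homotopic through homomorphisms to the trivial endomorphism.
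\end{remark}

\subsection{Monoids}
Suppose that $\T$ is cartesian closed. For a well-pointed monoid $X$, Vogt shows that the space of homomorphisms out of the $W$-construction $WX$ takes underlying fibrations to fibrations and underlying homotopy equivalences to homotopy equivalences~\cite[Proposition 2.7]{Vogt}. Acyclic Hurewicz fibrations are surjective, so $WX$ is cofibrant in the model structure of Corollary~\ref{cor:theories}.

The next proof uses the filtration of Schwede and Shipley~\cite{SS}, in the manner of Batanin and Berger~\cite{BB}.

\begin{proposition}\label{prop:proper}
If $\T$ is the category of $k$-spaces or of weak Hausdorff $k$-spaces, then the model category of monoids in $\T$ is proper.
\end{proposition}

\begin{proof}
Let $u:A\to B$ be a closed cofibration, and let $A\to UX$ be a map. Write $X[u]$ for the pushout of $X\leftarrow LA\to LB$; the map $X\to X[u]$ is a cofibration of monoids. By the proof of~\cite[Lemma 6.2]{SS}, the space $UX[u]$ is naturally the colimit of a sequence starting at $UX$. Its $n$th map is a pushout of $(UX)^{n+1}\times u^{\square n}$, where $u^{\square n}$ is the $n$-fold pushout-product. These maps are closed cofibrations. Hence $UX\to UX[u]$ is a closed cofibration, and by the gluing lemma a weak equivalence $X\to X'$ induces a weak equivalence $X[u]\to X'[u]$.

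Call $X\to C$ \emph{cellular} if it is a countable composite of such attachments. Sequential colimits of monoids are computed in $\T$. It follows that pushout along a cellular map preserves weak equivalences.

We next factor an arbitrary homomorphism $f:X\to Z$ as a cellular map followed by a weak equivalence. Put $X_0=X$ and $f_0=f$. Given $f_n:X_n\to Z$, let $M_n=M(Uf_n)$, and set
\[
D_0=UX_0,\qquad D_n=UX_n\cup_{UX_{n-1}}M_{n-1}\quad(n\geq1).
\]
The map $u_n:D_n\to M_n$ is a closed cofibration. For $n\geq1$, this is because it is a pushout of the pushout-product of $UX_{n-1}\to UX_n$ with $\partial I\to I$. Define $X_{n+1}=X_n[u_n]$, and let $s_n:M_n\to UX_{n+1}$ be the canonical map. Here the attaching map is the identity on $UX_n$ and is $s_{n-1}$ on $M_{n-1}$. The projection $M_n\to UZ$ extends $f_n$ to $f_{n+1}$.

Let $C=\colim X_n$, with induced map $g:C\to Z$. The maps $s_n$ are compatible. They assemble to a map $M(Ug)\to UC$ over $UZ$ which is the identity on the free end of the cylinder. This supplies a section $\sigma$ of $Ug$ and a homotopy $\id\simeq\sigma\circ Ug$, so $g$ is a weak equivalence.

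Now suppose $f$ is a cofibration, and let $X\to X'$ be a weak equivalence. Then $g$ is a weak equivalence between cofibrant objects under $X$. By Ken Brown's lemma, $X'\amalg_XC\to X'\amalg_XZ$ is a weak equivalence. So is $C\to X'\amalg_XC$, since $X\to C$ is cellular. By two-out-of-three, so is $Z\to X'\amalg_XZ$.
\end{proof}

\section{Diagram categories}

Suppose the underlying functor of a monad $T$ has a right adjoint $K$. Then $K$ is a comonad whose coalgebras are the $T$-algebras. The forgetful functor lies in an adjoint string $L\dashv U\dashv R$ with $UL=T$ and $UR=K$.

For a cofibrantly generated base, Drummond-Cole and Hackney show that if $(UL,UR)$ is a Quillen adjunction, then the right-induced structure exists and inherits left properness~\cite{DH}. Their argument that $U$ is left Quillen combines with Theorem~\ref{thm:criterion} as follows.

\begin{proposition}\label{prop:string}
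Let $\M$ be as in Theorem~\ref{thm:criterion}. Let $T$ be a bounded monad with a bounded right adjoint $K$, and suppose that $(T,K)$ is a Quillen adjunction. Then the $T$-algebras have both a right-induced and a left-induced model structure, and the identity is a Quillen equivalence between them. If $\M$ is proper, then both structures are proper.
\end{proposition}

\begin{proof}
Since $UR$ preserves fibrations, $R$ takes fibrations into $U^{-1}(\text{fibrations})$. By adjunction, $U$ sends any map which lifts against the latter class to an acyclic cofibration. So the right-induced structure exists by Theorem~\ref{thm:criterion}. The same reasoning with acyclic fibrations shows that $U$ preserves its cofibrations. Dually, the left-induced structure exists and $U$ preserves its fibrations.

Every right-induced cofibration is thus a left-induced cofibration. Since the weak equivalences agree, the identity is a Quillen equivalence. For either structure, $U$ preserves cofibrations, fibrations, pushouts and pullbacks, and it preserves and reflects weak equivalences. This gives the last statement.
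\end{proof}

\begin{corollary}\label{cor:diagrams}
Let $\mathcal D$ be a small category enriched in $\T$.
\begin{enumerate}
\item Continuous $\mathcal D$-diagrams in $\T$ have a projective model structure, with objectwise homotopy equivalences and objectwise Hurewicz fibrations.
\item If the morphism spaces of $\mathcal D$ are exponentiable in $\T$, there is also an injective model structure, with the same weak equivalences and objectwise closed cofibrations. In this case both structures are proper, and they are Quillen equivalent.
\end{enumerate}
\end{corollary}

The hypothesis of (2) is automatic unless $\T=\Top$. In that case it holds for locally compact Hausdorff morphism spaces, and so for every ordinary small category.

\begin{proof}
Part (1) is a case of Corollary~\ref{cor:theories}, with $S=\ob\mathcal D$. For (2), the monad and its right adjoint are
\[
(TX)_b=\coprod_a\mathcal D(a,b)\times X_a,
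\qquad
(KX)_a=\prod_b X_b^{\mathcal D(a,b)}.
\]
A point of $TX$ involves one point of $X$. A point of $KX$ involves at most as many points of $X$ as there are morphisms in $\mathcal D$. So both functors are bounded. The functor $K$ preserves Hurewicz fibrations and homotopy equivalences, so Proposition~\ref{prop:string} applies.
\end{proof}

\begin{proposition}\label{prop:bundles}
Let $\T=\Top$ and let $G$ be any topological group. A $G$-space $X$ is cofibrant in the projective model structure if and only if $X\to X/G$ is a numerable principal $G$-bundle.
\end{proposition}

\begin{proof}
We use two results from~\cite{Dold}. First, Milnor's space $EG$ is contractible and $EG\to BG$ is a numerable principal bundle. Second, a map which is shrinkable over each member of a numerable cover is shrinkable. Here a map $q$ is \emph{shrinkable} if it has a section $\sigma$ with $\sigma q$ fiberwise homotopic to the identity. Every acyclic Hurewicz fibration is shrinkable.

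If $X$ is cofibrant, then the acyclic fibration $EG\times X\to X$ has an equivariant section. This gives a $G$-map $X\to EG$. Local trivializations and a subordinate partition of unity pull back along it, so $X\to X/G$ is a numerable principal bundle.

Conversely, suppose $X\to X/G$ is such a bundle. It suffices to find an equivariant section of each acyclic fibration of $G$-spaces $q:W\to X$. Let $V\subseteq X/G$ be an open set in a numerable trivializing cover. Let $W_V\to V$ be the pullback of $q$ along a local section $V\to X$; it is an acyclic Hurewicz fibration. Over $V$, the map $q$ is isomorphic to $G\times W_V\to G\times V$. Hence $W/G\to X/G$ is shrinkable over each $V$, and so has a section. The same local description shows that $W\cong X\times_{X/G}W/G$. The section therefore pulls back to an equivariant section of $q$.
\end{proof}

\section{A model structure for topological categories}

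Let $\Cat(\T)$ be the category of small categories enriched in $\T$. For $X\in\Cat(\T)$, let $\pi_0X$ be the category obtained by taking path components of morphism spaces. A morphism of $X$ is an \emph{equivalence} if it becomes invertible in $\pi_0X$. Composition with an equivalence, on either side, is a homotopy equivalence of morphism spaces.

The following is the analogue for Str\o m's structure of Bergner's theorem on simplicial categories~\cite{Bergner}. The general existence theorems of~\cite{BM,Muro} assume a cofibrantly generated base, and so do not cover it.

\begin{theorem}\label{thm:categories}
There is a model structure on $\Cat(\T)$ in which a functor $f:X\to Y$ is
\begin{itemize}
\item a weak equivalence if and only if each $X(x,x')\to Y(fx,fx')$ is a homotopy equivalence and $\pi_0f$ is essentially surjective;
\item a fibration if and only if each $X(x,x')\to Y(fx,fx')$ is a Hurewicz fibration and $\pi_0f$ is an isofibration.
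\end{itemize}
\end{theorem}

Both classes are closed under composition and retracts. The weak equivalences have the two-out-of-three property, by the observation above on composition with equivalences. A functor belongs to both classes precisely when it is surjective on objects and is an acyclic Hurewicz fibration on each morphism space. Call such a functor an acyclic fibration. Define the cofibrations by the left lifting property against acyclic fibrations.

\begin{lemma}\label{lem:cat1}
Every functor factors as a cofibration followed by an acyclic fibration.
\end{lemma}

\begin{proof}
For a function $\varphi:S\to\ob Y$, let $\varphi^*Y$ be the category with object set $S$ and morphism spaces $Y(\varphi s,\varphi t)$. Given $f:X\to Y$, take $S=\ob X\amalg\ob Y$ and $\varphi=(f,\id)$. Apply Corollary~\ref{cor:theories} to categories with object set $S$, and factor
\[
X\amalg\ob Y\longrightarrow Z\longrightarrow\varphi^*Y
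\]
as a cofibration followed by an acyclic fibration there. Then $Z\to Y$ is an acyclic fibration in $\Cat(\T)$.

Consider a lifting problem for $X\to Z$ against an acyclic fibration $q:V\to W$. Choosing lifts of the new objects gives a function $\psi:S\to\ob V$. What remains is a lifting problem against $\psi^*V\to(q\psi)^*W$ among categories with object set $S$. This map is an acyclic fibration, so a lift exists.
\end{proof}

\begin{lemma}\label{lem:cat2}
Every functor factors as a weak equivalence followed by a fibration. Fibrations are stable under pullback.
\end{lemma}

\begin{proof}
Given $f:X\to Y$, define a category $N$ as follows. Its objects are triples $(x,y,e)$ with $e:fx\to y$ an equivalence. A morphism $(x,y,e)\to(x',y',e')$ is a triple $(a,b,\omega)$, where $a:x\to x'$, $b:y\to y'$, and $\omega$ is a Moore path from $e'\circ fa$ to $b\circ e$. Composition is
\[
(a',b',\omega')\circ(a,b,\omega)=\bigl(a'a,\ b'b,\ (\omega'\circ fa)\cdot(b'\circ\omega)\bigr),
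\]
where the dot denotes concatenation. This is continuous, associative and unital.

On each morphism space, the projection $N\to X$ is, after reversing paths, a pullback of the fibration
\[
\Gamma\bigl(-\circ e:Y(y,y')\to Y(fx,y')\bigr)\longrightarrow Y(fx,y').
\]
This fibration is acyclic because $e$ is an equivalence. The projection has the section $x\mapsto(x,fx,\id)$, so it is an acyclic fibration, and the section $X\to N$ is a weak equivalence.

On each morphism space, the other projection $N\to Y$ is a pullback of the fibration
\[
\Gamma\bigl(e'\circ f(-):X(x,x')\to Y(fx,y')\bigr)\longrightarrow Y(fx,y').
\]
An equivalence $b:y\to y'$ lifts to the morphism $(\id,b,\mathrm{const}):(x,y,e)\to(x,y',be)$. This is an equivalence, since it projects to an identity in $X$. Thus $N\to Y$ is a fibration, and $X\to N\to Y$ is the required factorization.

Now let $p:Z\to Y$ be a fibration and let $P=X\times_YZ$. The functor $P\to X$ is a Hurewicz fibration on morphism spaces. Let $(x,z)$ be an object of $P$ and let $e:x\to x'$ be an equivalence. Using the isofibration property and then path lifting, choose an equivalence $d:z\to z'$ with $pd=fe$. For each object $w$ of $P$, composition with $(e,d)$ gives a map
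\[
P\bigl(w,(x,z)\bigr)\longrightarrow P\bigl(w,(x',z')\bigr).
\]
Both spaces are pullbacks along Hurewicz fibrations, and the map is induced by three homotopy equivalences. It is therefore a homotopy equivalence. By the Yoneda lemma, $(e,d)$ is invertible in $\pi_0P$. So $P\to X$ is a fibration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:categories}]
Limits are computed on objects and on morphism spaces. Every cocone on a small diagram factors through the subcategory generated by its image, equipped with the subspace topologies. The cardinality of this subcategory is bounded in terms of the diagram, so colimits exist by the adjoint functor theorem.

Lemma~\ref{lem:cat1} gives one of the two factorizations. For the other, apply Lemma~\ref{lem:cat2}, and then apply Lemma~\ref{lem:cat1} to the resulting weak equivalence.

It remains to lift a cofibration $i:A\to B$ which is a weak equivalence against a fibration. Since fibrations are stable under pullback, we may assume that we are given a fibration $p:Z\to B$ and a functor $a:A\to Z$ with $pa=i$. Write $a=p'w$ with $w$ a weak equivalence and $p'$ a fibration. By two-out-of-three, $pp'$ is an acyclic fibration. It therefore has a section $\sigma$ with $\sigma i=w$, and $p'\sigma$ is the required lift.
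\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:size}}\label{app}

We suppress $U$ throughout.

For (1), let $a:TZ\to Z$ be the algebra structure. Choose an infinite $\lambda$ which is a bound for $T$ and for the factorization of maps into $Y$. By Definition~\ref{def:structured}(1), there is a common upper bound on the numbers of points of $TD$ and $E(D\to Y)$, as $D$ ranges over objects with at most $\lambda$ points and $D\to Y$ over all maps. Choose $\kappa$ exceeding this bound, $\mu$ and $\lambda$, and satisfying $\kappa^\lambda=\kappa$.

Let $C_0$ be the given set of points. Define an increasing chain $(C_\alpha)_{\alpha<\lambda^+}$, taking unions at limit ordinals. To form $C_{\alpha+1}$, add to $C_\alpha$ the images of
\[
T(Z|_B)\to TZ\xrightarrow{\ a\ }Z
\qquad\text{and}\qquad
E(Z|_B\to Y)\to E(p)\xrightarrow{\ s\ }Z
\]
for all $B\subseteq C_\alpha$ of cardinality at most $\lambda$. The union $C$ of the chain has at most $\kappa$ points. Since $\lambda^+$ is regular, every subset of $C$ of cardinality at most $\lambda$ lies in some $C_\alpha$. By boundedness, the maps $T(Z|_C)\to Z$ and $E(Z|_C\to Y)\to Z$ therefore have image in $C$. They factor through $Z|_C$ by Definition~\ref{def:structured}(2). The required identities hold because $Z|_C\to Z$ is a monomorphism.

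For (2), let $c:Z\to KZ$ be the coalgebra structure. Choose an infinite $\lambda$, at least the number of points of $A$, which is a bound for $K$ and for the factorization of maps out of $A$.

Fix a point $z$ of $Z$, and start with the set $\{z\}\cup i(|A|)$. For each point $b$ already chosen, add at most $\lambda$ points so that $c(b)$ and $s(b)$ come from the enlarged subobject. After countably many rounds we obtain a set $B_z$ of at most $\lambda$ points. Put $D_z=Z|_{B_z}$, and let $i_z:A\to D_z$ and $g_z:D_z\to Y$ be induced by $i$ and $g$. By construction, we can choose functions
\[
c_z:|D_z|\to|KD_z|,\qquad s_z:|D_z|\to|E(i_z)|
\]
lifting the restrictions of $c$ and $s$. These need not be morphisms of $\M$.

Call the isomorphism class of $(D_z,z,i_z,g_z,c_z,s_z)$ the \emph{type} of $z$. The possible types form a set which does not depend on $Z$, $i$, $s$ or $g$. Let $\kappa$ be its cardinality. For each type, choose a representative $(D,d,i_D,g_D,c_D,s_D)$. Each point $z$ of that type yields a morphism $u_z:D\to Z$ with
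\[
u_z(d)=z,\qquad u_zi_D=i,\qquad gu_z=g_D,
\]
and, as functions on points,
\[
c\,u_z=K(u_z)\,c_D,\qquad s\,u_z=E(\id,u_z)\,s_D.
\]

Let $q:Z\to Z'$ be the universal morphism such that $qu_z=qu_{z'}$ whenever $z$ and $z'$ have the same type. It is the coequalizer of two maps out of a coproduct, so it is surjective on points. It identifies any two points of the same type. Hence $Z'$ has at most $\kappa$ points.

On points we have
\[
K(q)\,c\,u_z=K(qu_z)\,c_D,\qquad E(\id,q)\,s\,u_z=E(\id,qu_z)\,s_D,
\]
and the right-hand sides depend only on the type of $z$. By faithfulness, the morphisms $K(q)c$ and $E(\id,q)s$ coequalize all the pairs $(u_z,u_{z'})$. So does $g$. These three morphisms therefore descend to morphisms
\[
Z'\to KZ',\qquad Z'\to E(qi),\qquad Z'\to Y.
\]
Since $q$ is an epimorphism, the first is a coalgebra structure and the second is a left structure on $qi$.

Deleting all references to $p$, $i$ and $s$ from these two arguments proves the last sentence of the lemma.\qed

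\end{document}
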